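\documentclass[10pt,reqno]{amsart}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assA}{Assumption GL1}
\newtheorem*{assB}{Assumption GL2}
\newtheorem*{defDK}{Definition C-DK}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ub}{\bar u}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Loc}{\operatorname{Loc}}
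\newcommand{\cum}{\operatorname{cum}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title[Fluctuating hydrodynamics to arbitrary order]{Fluctuating hydrodynamics to arbitrary order\\ for a strongly interacting lattice system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuating hydrodynamics describes the density of a diffusive particle system by a conservative SPDE of Dean--Kawasaki type. Accuracy of arbitrary order has been proved for independent and for mean-field particles, whose empirical measure solves the Dean--Kawasaki equation exactly. Systems with local interactions of order one satisfy no such closed equation.

We prove accuracy of arbitrary order for a system of the latter kind: the conservative Ginzburg--Landau dynamics on $N^d$ sites, with a smooth uniformly convex potential, in any dimension, and driven far from equilibrium. For every $m$ and every small $\delta>0$, the equation of fluctuating hydrodynamics, mollified at scale $N^{-\delta}$ and supplemented by finitely many small local terms, reproduces the joint law of space-time averages of the density up to an error $O(N^{-m})$. The added terms depend neither on the forcing nor on the observables.
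\end{abstract}

\maketitle

\section{Introduction}

The generalised Dean--Kawasaki equation
\begin{equation}\label{DK}
\partial_t\rho=\Delta\Phi(\rho)+N^{-d/2}\,\nabla\cdot\big(\sqrt{2\mathfrak a(\rho)}\,\xi\big)
\end{equation}
is the model that fluctuating hydrodynamics \cite{Spohn} assigns to the conserved density of a diffusive system with $N^d$ constituents. Here $\xi$ is an $\R^d$-valued white noise, and the microscopic dynamics enters only through $\Phi$ and the mobility $\mathfrak a$. In physics, \eqref{DK} is regarded as the first member of a hierarchy. Once a cutoff has been introduced, finitely many further local terms should be enough to reach any prescribed accuracy. This is the postulate behind the effective field theory of diffusion \cite{CGL,JK,MAD}.

Cornalba and Fischer \cite{CF} proved that discretisations of \eqref{DK} are accurate to arbitrary order for independent Brownian particles. Together with Ingmanns and Raithel \cite{CFIR}, they extended this to mean-field interactions. In both cases the empirical measure is itself a solution of the Dean--Kawasaki equation (see \cite{KLvR}), and the proofs rely on this closure. The closure is lost when the interaction is local and of order one. The function $\Phi$ then emerges from averaging over the microscopic scale, and this averaging has to be controlled to every order.

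We carry this out for the conservative Ginzburg--Landau dynamics
\begin{equation}\label{GL}
\partial_t\phi=\Delta_NV'(\phi)+f+\sqrt2\,N^{-d/2}\dv_N\xi_N
\end{equation}
on $\T_N^d=(N^{-1}\mathbb Z/\mathbb Z)^d$. Here $\nabla_N$ and $\dv_N$ are the forward and backward difference quotients, $\Delta_N=\dv_N\nabla_N$, and $\xi_N(t,x)=N^{d/2}\dot B_t(x)$ for independent $\R^d$-valued Brownian motions $B(x)$. The smooth forcing $f$ may have any size. The function $\Phi$ is defined by requiring that
\[
\pi_\rho(ds)\propto e^{\Phi(\rho)s-V(s)}\,ds
\]
has mean $\rho$, and the mobility is $\mathfrak a=1$. We compare \eqref{GL} with the equation
\begin{equation}\label{informal}
\partial_t\rho_h=\Delta\Phi(\rho_h)+f+\nabla\cdot\theta_h*\Big(\sqrt2\,N^{-d/2}\xi+\sum_{\alpha\in\mathcal A}c_\alpha(\rho_h)\,\mathfrak m_\alpha\Big),
\end{equation}
where $\theta_h$ is a space-time mollifier at scale $h=N^{-\delta}$, and the $\mathfrak m_\alpha$ are monomials in the derivatives of $\rho_h$ and of the mollified noise. We show that for every $m$ there are a finite set $\mathcal A$ and small coefficients $c_\alpha$ such that
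\[
d_{BL}\big[N^{d/2}\br{\phi,\mathbf g}_N,\;N^{d/2}\br{\rho_h,\mathbf g}\big]\le CN^{-m}
\]
for all forcings $f$ and all vectors $\mathbf g$ of smooth test functions. The exponent $\delta$ can be arbitrarily small. Thus everything that happens between the lattice scale and an almost macroscopic scale is captured, up to $N^{-m}$, by finitely many functions of one variable.

\subsection{Related literature}
Further weak error estimates for independent particles are given in \cite{DKP,DDP}. The second of these works obtains superpolynomial accuracy for densities bounded away from zero. Higher-order expansions at the level of the SPDE are studied in \cite{GWZ}.

For local interactions, the available results concern the leading order or a fixed rate. The hydrodynamic limit of the Ginzburg--Landau model is treated in \cite{GPV,Yau}, and its large deviations in \cite{DV}. Chang and Yau \cite{CY} proved Gaussian non-equilibrium fluctuations for $d=1$. Such limits are known for exclusion-type models in $d\le3$ by Jara and Menezes \cite{JM} and, with nonlinear diffusion, by Landim and Sethuraman \cite{LS}. For the symmetric simple exclusion process, Dirr, Fehrman and Gess \cite{DFG} showed that a regularisation of \eqref{DK} has the correct Gaussian limit and large deviations. For the same process, Gess and Konarovskyi \cite{GK} constructed a modified Gaussian approximation with error $N^{-\min\{d/2,2\}}$ on path space. We know of no earlier approximation of arbitrary order for a locally interacting system.

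Several ideas in the proof come from elsewhere. Separating scales by a time cutoff of the heat kernel follows Kupiainen \cite{Kup}; see also \cite{Duch}. Response fields go back to \cite{MSR}. Improving a cutoff theory by local terms is Symanzik's programme \cite{Sym}, and terms proportional to the equations of motion are Wegner's redundant operators \cite{Weg}. Our interpolation between actions is modelled on Moser's argument \cite{Mos}. The iteration in Subsection \ref{ss:lin} is of Avellaneda--Lin type \cite{AL}; large-scale regularity for a related Langevin dynamics is developed in \cite{AD}.

\section{Main results and summary}

For $g\in C_c^\infty((0,\infty)\times\T^d)$ we set
\[
\br{\phi,g}_N=N^{-d}\sum_{x\in\T^d_N}\int\phi(t,x)g(t,x)\,dt,\qquad \br{\rho,g}=\iint\rho g\,dx\,dt .
\]
The bounded Lipschitz distance $d_{BL}[X,Y]$ is the supremum of $|\E\psi(X)-\E\psi(Y)|$ over all $\psi$ with $|\psi|\le1$ and Lipschitz constant at most $1$. The assumptions and the precise form of \eqref{informal} are given in Subsection \ref{ss:ass}.

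\begin{theorem}[Accuracy of arbitrary order for the law of the density]\label{main1}
Let $d\ge1$ and let $V$ satisfy Assumption GL1. There are $\gamma_0,\delta_0>0$, depending only on $d$ and $V$, with the following property. For every $m\in\mathbb N$ and $\delta\in(0,\delta_0]$ there are an integer $M$ and a finite set $\mathcal A$ of monomials such that, for every mollifier $\theta$ of order $M$ and every $N$, one can find smooth functions $c_\alpha=c_\alpha^N\colon\R\to\R^d$, $\alpha\in\mathcal A$, satisfying (a) and (b).
\begin{enumerate}
\item[(a)] For every $j\ge0$, locally uniformly in $\rho$,
\[
|c_\alpha^{(j)}(\rho)|\le
\begin{cases}C N^{-\gamma_0}&\text{if $\mathfrak m_\alpha$ contains no noise factor,}\\
C N^{-d/2-\gamma_0}&\text{otherwise.}\end{cases}
\]
\item[(b)] Let $\rho_0$, $f$ and $\phi$ be as in Assumption GL2, and let $\rho_h$ be given by Definition C-DK with $h=N^{-\delta}$. For every finite family $\mathbf g=(g_1,\dots,g_I)$ of test functions,
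\[
d_{BL}\big[N^{d/2}\br{\phi,\mathbf g}_N,\;N^{d/2}\br{\rho_h,\mathbf g}\big]\le CN^{-m}.
\]
\end{enumerate}
The constants $C$ do not depend on $N$.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item The coefficients are chosen before $\rho_0$, $f$ and $\mathbf g$. Equation \eqref{informal} is closed and makes no reference to the hydrodynamic profile.
\item The observables are not centred, so the estimate covers their means as well as their fluctuations. The functions $\psi$ need only be Lipschitz, however large $m$ is.
\item By (a), the added drift is small compared with the diffusion, and the added noise is small compared with the noise in \eqref{DK}.
\item Some correction is necessary. For quadratic $V$, the mean of $\phi$ solves the lattice heat equation, which differs from the continuum one at order $N^{-2}$.
\end{itemize}

\begin{theorem}[Estimates for moments]\label{main2}
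The coefficients in Theorem \ref{main1} can be chosen so that, in addition, there are events $\Omega_N$ with $\mathbb P(\Omega_N^c)=O(N^{-\infty})$ and
\[
\bigg|\E\prod_{i=1}^I\br{\phi,g_i}_N-\E\Big[\mathbf 1_{\Omega_N}\prod_{i=1}^I\br{\rho_h,g_i}\Big]\bigg|\le CN^{-m}
\]
for all $\rho_0$, $f$, $I$ and $g_1,\dots,g_I$.
\end{theorem}

\begin{rem}
The coefficients are built from correlation and response functions of the lattice system. They depend on $N$, and we obtain neither closed formulas nor an expansion for them. Unlike \cite{CF}, we average the observables in time and we treat only cutoffs $h\ge N^{-\delta_0}$. The system is driven out of equilibrium by $f$, so initial layers do not arise.
\end{rem}

\subsection{Structure of the paper}
Subsections \ref{ss:not}--\ref{ss:ideas} contain the notation, the assumptions and an outline. Subsection \ref{ss:act} expresses moments through an action, and Subsection \ref{ss:key} shows that this action can be replaced by a local one. Subsection \ref{ss:cg} derives the action of the lattice system. The theorems are proved in Subsections \ref{ss:p2} and \ref{ss:p1}. The estimates on the linearised lattice dynamics are postponed to Subsection \ref{ss:lin}, and standard tools to Appendix \ref{app}.

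\section{Analysis of the corrected equation}

\subsection{Notation}\label{ss:not}

\emph{Cell units.} After multiplying $\phi$ and $t$ by constants, we may assume $|V''-1|\le\lambda<1$. Since $1/\Phi'(\rho)$ is the variance of $\pi_\rho$, the Brascamp--Lieb and Cram\'er--Rao inequalities give $|\Phi'-1|\le\lambda$. The higher derivatives of $\Phi$ are bounded, because the centred moments of $\pi_\rho$ are. We put $W(s)=V'(s)-s$ and $\overline W(\rho)=\Phi(\rho)-\rho$.

Outside Subsection \ref{ss:ass}, we measure space in units of $h$ and time in units of $h^2$, and we set
\[
L=1/h,\qquad \ell=Nh,\qquad \sigma=\sqrt2\,\ell^{-d/2},\qquad \eps=\ell^{-\gamma}.
\]
The exponent $\gamma=\gamma(d,V)\in(0,\frac14]$ is fixed in Proposition \ref{prop:cg}. In particular $\sigma\lesssim\eps^2$. Space-time is $\XX=\R\times(\R/L\mathbb Z)^d$, with points $z=(t,x)$, derivatives $\partial^\beta$ in all variables, and $\br z=1+|t|+|x|$. The lattice has spacing $1/\ell$, and each site has mass $\ell^{-d}$. We write $(\cdot,\cdot)$ for the space-time $L^2$ pairing and $\xi$ for white noise, on the lattice or in the continuum. Equation \eqref{GL} becomes
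\[
\partial_t\phi=\Delta_\ell V'(\phi)+f+\sigma\dv_\ell\xi .
\]
The hydrodynamic profile $\ub$ solves $\partial_t\ub=\Delta\Phi(\ub)+f$ with $\ub=\rho_0$ for $t\le0$. Every derivative of $\ub$, $f$ or $g$ gains a factor $L^{-1}$, and $f$ and $g$ are supported in $0\le t\le TL^2$ for some fixed $T$. The observables $\br{u,g}$ keep their macroscopic normalisation, and $\Psi(u)$ denotes a fixed polynomial in them.

\emph{Estimates.} We write $X\prec A$ if $\|X\|_{L^q(\mathbb P)}\le C_{q,\kappa}N^\kappa A$ for all $q<\infty$ and $\kappa>0$. In a factor $L^C$, the exponent depends on $d$ only. We choose $\delta_0$ so that $\eps L^C\le\eps^{1/2}$ for the finitely many such exponents that occur. A large integer $J$ will be the order of all expansions, and $a\approx b$ means $a-b\prec\eps^{J/2}$. We fix $k_*\ge J+2$ with $L^{-k_*}\le\eps^J$. The parameters are chosen in the order $\gamma,\delta,J,k_*,M$.

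\emph{Kernels.} Let $\|v\|_{r,k,z}=\max_{|\beta|\le r}\sup_y\br{y-z}^{-k}|\partial^\beta v(y)|$. A \emph{kernel with $n$ legs} is a tensor $K[u](z_1,\dots,z_n)$ depending smoothly on the $z_i$ and on $u\in C_b^\infty(\XX)$. It has \emph{size} $A$ and \emph{range} $k$ if for all $j,\beta$ there is $r$ such that
\begin{equation}\label{kernel}
|\partial^\beta D_u^jK[u](z_1,\dots,z_n)(v_1,\dots,v_j)|\prec A\,\big(\max_i\br{z_i-z_1}\big)^{-k_0}\prod_{i=1}^j\|v_i\|_{r,k_i,z_1}
\end{equation}
for all $k_i\ge0$ with $k_0+\dots+k_j\le k$, uniformly for $u$ in bounded subsets of $C^r_b$. We call $K$
\begin{itemize}
\item \emph{smoothing} if $r$ can be chosen independently of $\beta$;
\item \emph{causal} if it depends only on the values of $u$ up to time $\max_it_i$;
\item \emph{invariant} if it commutes with translations;
\item \emph{negligible} if \eqref{kernel} holds at $u=\ub$, for $j\le J$ and $k=k_*$, with an additional factor $L^{-k_*}$.
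\end{itemize}
A kernel may also have \emph{slots}, written $K[u;v]$. These are further fields on which it depends linearly. They count as one of the $v_i$ in \eqref{kernel}, and causality applies to them as well. Products, and insertions of kernels into slots, multiply sizes and preserve the range. A kernel is negligible if $J+k_*$ of its slots are filled with first derivatives of $u$, since $k_*$ of these factors survive $J$ differentiations in $u$.

\subsection{Assumptions and corrected Dean--Kawasaki model}\label{ss:ass}

\begin{assA}[Potential]
The function $V$ is smooth, $\inf V''>0$, and $V^{(j)}$ is bounded for every $j\ge2$.
\end{assA}

\begin{assB}[Forcing and initial state]
We have $\rho_0\in\R$ and $f\in C_c^\infty((0,\infty)\times\T^d)$ with $\int f(t,x)\,dx=0$ for all $t$. The process $\phi$ solves \eqref{GL}. For $t\le0$ it is stationary, with law proportional to $e^{-\sum_xV(\phi(x))}$ on the set of configurations with average $\rho_0$.
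\end{assB}

A \emph{mollifier of order $M$} is a function $\theta\in C_c^\infty((0,\infty)\times\R^d)$ with $\int\theta=1$ and $\int z^\beta\theta=0$ for $0<|\beta|<M$. We set $\theta_h(t,x)=h^{-d-2}\theta(t/h^2,x/h)$, $\xi_h=h^{1+d/2}\theta_h*\xi$ and $\partial_h=(h^2\partial_t,h\nabla)$. The Gaussian field $\xi_h$ is smooth and of order one. A \emph{monomial} $\mathfrak m_\alpha$ is a finite, possibly empty, product of factors $\partial_h^\beta\rho_h$ with $|\beta|\ge1$ and of $i(\alpha)\ge0$ \emph{noise factors}. Each noise factor is a component of some $\partial_h^\nu\xi_h$.

\begin{defDK}[Corrected Dean--Kawasaki model]
The field $\rho_h$ equals $\rho_0$ for $t\le-(\log N)^2$ and solves
\[
\partial_t\rho_h=\Delta\Phi(\rho_h)+f+\nabla\cdot\theta_h*\Big[\mathbf 1_{\{t>-(\log N)^2\}}\Big(\sqrt2\,N^{-d/2}\xi+\sum_{\alpha\in\mathcal A}c_\alpha(\rho_h)\mathfrak m_\alpha\Big)\Big].
\]
\end{defDK}

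Convolution with $\theta_h$ involves a positive delay. On each time interval shorter than this delay, the last term is a known smooth function. Classical theory \cite{LSU} therefore gives a unique global solution, which is smooth and adapted.

\subsection{Key ideas behind the proofs}\label{ss:ideas}

\emph{Block 1. A closed equation with memory.} We write $\phi=u+w$, where $u$ is smooth on the scale of a cell and $w$ is invisible to macroscopic test functions. The field $u$ solves $\partial_tu=\Delta\Phi(u)+f+\nabla\cdot F[u]$. The random flux $F$ is small and causal, and its dependence on $u$ and on the noise decays rapidly with the distance. It is not local, so it still contains infinitely many parameters.

\emph{Block 2. Actions.} The moments of $u$ depend on $F$ only through its cumulants at fixed $u$. We collect these in an action.

\emph{Block 3. Reduction to local terms.} Taylor expansion turns each term of the action into a local term and a remainder carrying many derivatives. The remainder is not small, because fluctuations live on the scale of the cutoff. However, a high derivative of the heat kernel decays quickly. We can therefore use the equation of motion to exchange the remainder for a decaying term that is smaller by a factor $\eps$. Repeating this finitely often leaves only local terms.

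\emph{Block 4. From moments to laws.} Gaussian calculus controls the characteristic functions by a cumulant expansion at low frequencies, and by integration by parts at high frequencies.

\subsection{Actions and their expectations}\label{ss:act}

A \emph{vertex of degree $n$} is a functional
\[
\cV[u,p]=\int K[u](z_1,\dots,z_n)\cdot p(z_1)\otimes\dots\otimes p(z_n)\,dz_1\cdots dz_n
\]
of $u$ and a vector field $p$, where $K$ is causal and smoothing. An \emph{action} is a sum of vertices of degrees $1,\dots,J$. It has \emph{order} $j$ if its part of degree $n$ has size $\Lambda_n\eps^j$, where
\[
\Lambda_1=\eps,\qquad \Lambda_n=\sigma^n\eps^{n-2}\quad(n\ge2).
\]
From $\sigma\lesssim\eps^2$ we obtain
\begin{equation}\label{weights}
\Lambda_n\lesssim\eps^n,\qquad\Lambda_{n+1}\lesssim\eps\Lambda_n,\qquad\Lambda_n\Lambda_{n'}\lesssim\eps\Lambda_{n+n'-1}.
\end{equation}

For a vector field $\eta\in C_c^\infty(\XX)$, let $U(\eta)$ be the solution of
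\begin{equation}\label{eom}
\partial_tu=\Delta\Phi(u)+f+\nabla\cdot\eta
\end{equation}
that equals $\rho_0$ in the far past. We now define a functional $\E_0$ under which $p$ acts as $\delta/\delta\eta$. A partition of unity on unit cubes, followed by a Fourier expansion on each cube, expands smooth vector fields in functions $e_i\in C_c^\infty$. If $\mathcal P$ has the compactly supported smoothing kernel $\sum K^{i_1\dots i_n}[u]\,e_{i_1}\otimes\dots\otimes e_{i_n}$, we set
\[
\E_0\mathcal P=\sum_{i_1,\dots,i_n}D_\eta^n\big(K^{i_1\dots i_n}[U(\eta)]\big)(e_{i_1},\dots,e_{i_n})\Big|_{\eta=0}.
\]
The sum converges by the smoothing property. It is the trace of an operator from $C^r$ to $C_c^\infty$, so it does not depend on the expansion. We allow $K$ to depend on $\eta$ explicitly too. For kernels without compact support, we localise each leg to a unit cube and sum over the cubes.

We shall often use the following fact:
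\begin{equation}\label{volterra}
\text{a causal operator from $C^r$ to $C_c^\infty$ has trace zero.}
\end{equation}
Indeed, after a small time delay its kernel vanishes near the diagonal, and the trace is continuous in the delay. The same argument applies in several variables, with $\max_it_i$ in the role of time.

\begin{lemma}\label{lem:bound}
Let $\cV_1,\dots,\cV_i$ be vertices with sizes $A_1,\dots,A_i$, range $k_*$ and total degree $n\le J$. Then the sum over cubes converges absolutely, and
\[
\E_0[\cV_1\cdots\cV_i\Psi]\prec L^{Cn}A_1\cdots A_i.
\]
Only derivatives of order at most $J$ at $\ub$ enter this bound. It remains true if one leg is paired with a fixed bounded function supported in $0\le t\le TL^2$ instead of $p$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eom} and apply \eqref{schauder}. The local $C^r$ norm of $D^jU(0)(e_{i_1},\dots,e_{i_j})$ at time $t$ is then at most $L^{Cj}e^{-c(t-t_0)/L^2}$ times a power of the frequencies, where $t_0$ is the earliest time in the supports. Hence each choice of cubes contributes $\prec L^{Cn}\prod A_a$. By \eqref{volterra}, it contributes nothing if one cube lies after $TL^2$.

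Suppose that the earliest cube is at time $-Y\le-L^2$. Then $[-Y,0]$ contains an interval of length $cY$ that is free of legs. It separates early from late legs, and we count $\Psi$ as late. If some vertex has legs on both sides, \eqref{kernel} gives a factor $Y^{-k_*}$. Otherwise each vertex is early or late. A term in which an early leg acts on a late factor gains $(Y/L^2)^{-k_*}$, by the exponential decay and \eqref{kernel}. Late legs do not act on early vertices. The remaining terms therefore contain, as a factor, $\E_0$ of the product of the early vertices, which vanishes by \eqref{volterra}. Since $k_*\ge n+2$, we can sum over the cubes at the cost of $L^{Cn}$. A leg paired with a fixed function simply counts as late.
\end{proof}

For actions $S$ and $\cV$ of order $0$ and range $k_*$, we define
\[
Z(S)=\E_0\big[(e^S)_{\le J}\Psi\big],\qquad \br{\cV}_S=\E_0\big[(\cV e^S)_{\le J}\Psi\big],
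\]
where only terms of total degree at most $J$ are kept. Along a path of actions we have $\frac d{ds}Z(S_s)=\br{\dot S_s}_{S_s}$. By Lemma \ref{lem:bound}, the terms of total degree $J$ are $\approx0$. Likewise $\br\cV_S\approx0$ if $\cV$ is negligible or has order $J$.

A \emph{flux} is a random, causal, smoothing kernel $F$ with one leg, of size $\eps$ and infinite range. Its action is
\[
S^F[u,p]=\sum_{n=1}^J\frac1{n!}\cum_n\big((p,F[u])\big),
\]
where $\cum_n$ is the $n$-th cumulant. Let $\ub+\sum_{i\ge1}s^iu_i$ be the formal power series solving
\begin{equation}\label{series}
\partial_tu=\Delta\Phi(u)+f+s\,\nabla\cdot F[u],
\end{equation}
with each $u_i$ obtained from the operator $\cL^{-1}\nabla\cdot{}$ of \eqref{schauder}. We put $u^F=\ub+u_1+\dots+u_J$.

\begin{lemma}\label{lem:series}
For every flux $F$ we have $u_i\prec(\eps L^C)^i$ in all local $C^r$ norms, and $\E\Psi(u^F)\approx Z(S^F)$.
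\end{lemma}

\begin{proof}
Each $u_i$ is a finite sum of terms built from $i$ factors $D^jF[\ub]$, from products, and from at most $2i$ applications of $\cL^{-1}\nabla\cdot{}$. This gives the first claim.

For the second, assume first that $F$ has compact support in time. Let $u^s(\eta)$ be the formal solution of \eqref{series} with the additional term $\nabla\cdot\eta$. For any functional $G$,
\[
\partial_sG(u^s)=D_\eta\big(G(u^s)\big)(F[u^s])=\int\frac{\delta}{\delta\eta(z)}\cdot\Big(F[u^s](z)\,G(u^s)\Big)\,dz,
\]
because $D_\eta F[u^s]$ has trace zero by \eqref{volterra}. Iterating this identity shows that the coefficient of $s^i$ in $\Psi(u^s(0))$ is $\E_0[(p,F)^i\Psi]/i!$; this is a form of Lagrange's inversion formula. Finally, $\E(p,F)^i/i!$ is the part of degree $i$ of $\exp S^F$. The time cutoff is removed by dominated convergence, using \eqref{schauder} and Lemma \ref{lem:bound}.
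\end{proof}

\subsection{The key step: reduction to finitely many local terms}\label{ss:key}

For a finite family $c=(c_\alpha)$ of coefficients, let
\[
F^c[u]=\theta*\Big(\sigma\xi+\sum_\alpha c_\alpha(u)\,{:}\mathfrak m_\alpha{:}\Big),\qquad S^c=S^{F^c}.
\]
In cell units the noise factors are derivatives of $\theta*\xi$, and the colons denote their Wick product. Put $\check\theta(z)=\theta(-z)$ and $P=\check\theta*p$, so that $S^0=\frac12\sigma^2(P,P)$. The \emph{local} action associated with $c$ is
\[
\iota c=\sum_\alpha\int P\cdot c_\alpha(u)\,\mathfrak m_\alpha\big|_{\xi=\sigma P}\,dz .
\]
We say that $c$ has order $j$ if all derivatives of $c_\alpha$ are locally $\prec\sigma^{-i(\alpha)}\Lambda_{i(\alpha)+1}\eps^j$. This bound equals $\eps^{1+j}$ if $i(\alpha)=0$, and $\sigma\eps^{i(\alpha)-1+j}$ otherwise. In that case $\iota c$ has order $j$.

An action is \emph{$M$-flat}, with given order and range, if it is a finite sum of vertices with kernels
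\begin{equation}\label{flat}
K[u;\partial^\beta G(u)]\qquad\text{or}\qquad\partial^\beta_{z_i}K[u],\qquad|\beta|\ge M,\quad G\in\{\mathrm{id},\Phi'\}.
\end{equation}
Here $K$ is causal, smoothing and invariant, and has the corresponding size and range.

\begin{proposition}\label{prop:key}
There are an integer $M\ge k_*$ and a finite set $\mathcal A$, depending only on $d$, $J$ and $k_*$, with the following property. Let $\theta$ have order $M$. Let $Q^\flat$ and $Q'$ be invariant actions of infinite range, where $Q^\flat$ is $M$-flat of order $0$ and $Q'$ has order $1$. Then there is a family $c=(c_\alpha)_{\alpha\in\mathcal A}$ of order $1$ such that, for all $\rho_0$, $f$ and $\Psi$,
\[
Z(S^0+Q^\flat+Q')\approx Z(S^c).
\]
\end{proposition}

The proof uses three lemmas. The integers that they provide do not depend on $\theta$ or on the indices $r$ in \eqref{kernel}. All their constructions are linear in the given vertex, and only the negligible terms involve $f$. Ranges are assumed to be at least $k_*$.

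\begin{lemma}[Taylor expansion]\label{lem:taylor}
For all $M'$ and $k$ there is $k'$ such that the following holds if $\theta$ has order $M'$. Every invariant action of range $k'$ and order $j$ is the sum of a local action, an $M'$-flat action of range $k$, and a negligible action, all of order $j$. The monomials that occur belong to a finite set depending only on $d,J,k_*,M'$.
\end{lemma}

\begin{proof}
Write a kernel as $K=\int\theta(z_1-z)K\,dz$. The base point $z$ is earlier than $z_1$, so dependence on $u$ at $z$ is causal.

Expand $K[u]$ around the constant field $u(z)$, in powers of $u-u(z)$, up to order $J+k_*$. The remainder is negligible because $\|\ub-\ub(z)\|_{r,1,z}\lesssim L^{-1}$. In each factor $u-u(z)$, and in each leg, insert a smooth spatial cutoff at distance $L/4$ from $z$. For large $k'$ the error is negligible, and we may now work in $\R^{1+d}$. Replace each factor $u-u(z)$ by its Taylor polynomial at $z$ of degree less than $M'$. The remainder at $y$ is an integral of $(y-z)^\beta\partial^\beta u$, $|\beta|=M'$, along the segment from $z$ to $y$. It gives a causal kernel of the first type in \eqref{flat}.

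By invariance, the terms that remain have the form
\[
\int\mathfrak m(z)\,\mathsf k\big(u(z);z_1-z,\dots,z_n-z\big)\,dz,
\]
where $\mathfrak m$ is a monomial in derivatives of $u$. The function $\mathsf k$ is smooth, decays to high order, and is supported at nonnegative times in its first space-time variable. In any one variable, Taylor's formula in dual form reads
\[
\mathsf k=\sum_{|\nu|<M'}a_\nu\partial^\nu\delta_0+\sum_{|\beta|=M'}\partial^\beta\mu_\beta^{\mathsf k}.
\]
Up to constants, $a_\nu$ is a moment of $\mathsf k$, and $\mu^{\mathsf k}_\beta$ is the image of $(1-s)^{M'-1}y^\beta\mathsf k(y)\,ds\,dy$, $0\le s\le1$, under $(s,y)\mapsto sy$. The same formula gives $\theta=\delta_0+\sum\partial^\beta\mu^\theta_\beta$. Therefore
\[
\mathsf k=\sum_{|\nu|<M'}a_\nu\partial^\nu\theta+\sum_{|\beta|=M'}\partial^\beta\big(\theta*\mu_\beta^{\mathsf k}-\mu_\beta^\theta*\mathsf k\big).
\]
Apply this in the first variable, where it preserves the support condition. Apply it in the other variables with $\theta*\check\theta$ in place of $\theta$. The second sums give kernels of the second type in \eqref{flat}. The product of the first sums is local once the derivatives on the first leg have been integrated by parts in $z$.
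\end{proof}

\begin{lemma}[Inversion of high derivatives]\label{lem:param}
For every $k$ there is $M'$ such that, for $|\beta|\ge M'$, $G\in\{\mathrm{id},\Phi'\}$, vector fields $\eta,e\in C_c^\infty$, and $u=U(\eta)$,
\begin{align}
\partial^\beta G(u)&=H[u;\eta]+\cR[u],\label{par1}\\
DU(\eta)(\partial^\beta e)&=X[u;e]+DU(\eta)\big(Y[u;\eta,e]+\cR'[u;e]\big).\label{par2}
\end{align}
Here $H,X,Y$ are causal invariant kernels with one leg, of size $1$ and range $k$, and $X$ is a sum of derivatives of order $k_*$ of such kernels. The kernels $\cR,\cR'$ are causal and negligible. Both $Y$ and $\cR'$ are smoothing.
\end{lemma}

\begin{proof}
Let $\mathcal G_D$ be the fundamental solution of $\partial_t-D\Delta$ on $\R^{1+d}$, and put $a=\Phi'(u)$. Away from the origin, $\partial^{\beta'}\mathcal G_D$ and its derivatives in $z$ and $D$ are $O(\br z^{-|\beta'|/2})$. Near the origin, $\partial^{\beta'}\mathcal G_D$ is a derivative of an integrable function. We fix $|\beta'|$ so large that convolution with it has range $k+1$, and we split $\beta=\beta'+\beta''$.

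\step{Step 1: proof of \eqref{par1}.} We prove by induction on $q$ that \eqref{par1} holds for large $|\beta|$, with a remainder in which every term contains either $q$ gradients of $u$ or a derivative of $f$ of order at least $k_*$. The case $q=0$ is trivial, and the case $q=J+k_*$ is the claim.

Assume the statement for $q$, and consider first a product of at least two derivatives of $u$ of large total order. If it has more than $q$ factors, it belongs to the remainder. Otherwise one factor has high order, and we apply the induction hypothesis to it. The other factors supply one more gradient.

By the chain rule it remains to treat $\partial^\beta u$. We freeze the diffusivity at $y$ and obtain from \eqref{eom}
\[
\partial^\beta u(y)=\Big(\partial^{\beta'}\mathcal G_{a(y)}*\big[(a-a(y))\,\partial^{\beta''}\Delta u+\Pi+\partial^{\beta''}f+\partial^{\beta''}\nabla\cdot\eta\big]\Big)(y).
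\]
Here $\Pi$ is a sum of products of the kind just treated. The difference $a-a(y)$ is an integral of $\partial a$ along a segment in the past of $y$, so it contains a gradient. Applying the induction hypothesis to $\partial^{\beta''}\Delta u$ completes the induction.

\step{Step 2: proof of \eqref{par2} without the smoothing property.} Let $\cL_uv=\partial_tv-\Delta(av)$, so that $DU(\eta)=\cL_u^{-1}\nabla\cdot{}$. Set
\[
\omega(z,y)=\partial^{\beta'}\nabla\mathcal G_{a(y)}(z-y)\cdot e(y),\qquad v(z)=\partial_z^{\beta''}\int\omega(z,y)\,dy.
\]
Then
\[
\nabla\cdot\partial^\beta e=\cL_uv+\nabla\cdot\nabla\int(a(z)-a(y))\,\partial_z^{\beta''}\omega(z,y)\,dy.
\]
We include $v$ in $X$. By the Leibniz rule, the last integral is a linear combination of the terms
\[
\partial_z^{\beta''-\nu}\int\partial_z^\nu\big(a(z)-a(y)\big)\,\omega(z,y)\,dy,\qquad\nu\le\beta''.
\]
If $|\nu|\ge|\beta''|/2$, we apply \eqref{par1} to $\partial^\nu a$ and obtain contributions to $Y$ and $\cR'$. Otherwise we again have a derivative of high order, now applied to a causal kernel in $e$ that contains a gradient of $u$. We repeat the construction on this term. After $J+k_*$ repetitions it is negligible.

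\step{Step 3: smoothing.} We use the operators $\sG$, $\Theta$ and $\bar\sA$ of Appendix \ref{app:heat}, with $\bar b=a-1$. For a vector field $r$, the function $v=\bar\sA\sG\nabla\cdot r$ solves $v=\sG\nabla\cdot(r+\nabla(\bar bv))$. By \eqref{G},
\[
\nabla\cdot r=\cL_uv+\nabla\cdot\Theta\big(r+\nabla(\bar bv)\big).
\]
Apply this to the kernels $Y$ and $\cR'$ of Step 2. The operator $\Theta$ makes the new kernels smoothing. By \eqref{G} again, $v$ is a sum of derivatives of order $k_*$, so it can be included in $X$.
\end{proof}

\begin{lemma}[Flat actions gain an order]\label{lem:contract}
For every $k$ there are $M'$ and $k'$ with the following property. Let $\cV$ be $M'$-flat, of range $k'$ and order $j\ge0$. Let $S$ be invariant, of infinite range and order $j'\ge0$. Then
\[
\br\cV_S\approx\br{\mathcal C_0\cV+\mathcal C_1(\cV,S)}_S .
\]
The actions $\mathcal C_0\cV$ and $\mathcal C_1(\cV,S)$ are invariant, have range $k$, and have orders $j+1$ and $j+j'+1$ respectively. The map $\mathcal C_1$ is bilinear.
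\end{lemma}

\begin{proof}
We derive the identities below with all legs localised to unit cubes, and then sum them by means of Lemma \ref{lem:bound}.

\step{Step 1: vertices containing $\eta$.} Let $\cW[u,p;\eta]$ be a vertex of degree $n$ with a slot filled by $\eta$. Since $\E_0$ evaluates at $\eta=0$, some leg must act on this slot. That leg belongs either to $\cW$ or to $e^S$. Hence
\begin{equation}\label{SD}
\br{\cW[u,p;\eta]}_S\approx\br{\tr\cW+\cW[u,p;\delta S/\delta p]}_S,
\end{equation}
where $\tr\cW$ is the sum of the partial traces between the slot and each leg. The error consists of terms of total degree $J$.

The second term on the right is causal and smoothing. If the vertex of $S$ has degree $n'$, this term has degree $n+n'-1$, and the sizes multiply.

The partial trace over the first leg converges because the kernel is smoothing. It is again smoothing, has the same size, and loses at most $d+2$ in range. For $n=1$ it vanishes by \eqref{volterra}. For $n\ge2$ it is causal. Indeed, suppose that two fields $u$ agree up to time $t^*=\max_{i\ge2}t_i$. The difference of the two operators from the slot to the first leg vanishes for $t_1\le t^*$ and is causal for $t_1>t^*$, so its trace is zero. The other legs are treated in the same way. By \eqref{weights}, the two terms in \eqref{SD} have the claimed orders.

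\step{Step 2: kernels of the first type in \eqref{flat}.} Insert \eqref{par1} into the slot and apply Step 1.

\step{Step 3: kernels of the second type.} Write $\cV=\sum_i(p,\partial^\beta e_i)\,\cV_i$, where $\cV_i$ has $n-1$ legs. Under $\E_0$, the first leg differentiates $\cV_ie^S\Psi$ with respect to $u$ in the direction $DU(\eta)(\partial^\beta e_i)$. We insert \eqref{par2}.

The direction $X[u;e_i]$ can act on three factors. On $\cV_i$ it gives $\sum_iD_u\cV_i(X[u;e_i])$, a partial trace as in Step 1. On $e^S$ it gives $\sum_i\cV_i\,D_uS(X[u;e_i])$, which consists of causal vertices of degrees $n+n'-1$, as in Step 1. On $\Psi$ we move $k_*$ derivatives from $X$ to a test function $g$. This gains $L^{-k_*}$, so the term is $\approx0$ by the last assertion of Lemma \ref{lem:bound}.

What remains is the $\eta$-derivative of $\cV_ie^S\Psi$ in the direction $r_i=Y[u;\eta,e_i]+\cR'[u;e_i]$. The field $r_i$ is a causal and smoothing function of $\eta$, so $D_\eta r_i$ has trace zero. This term therefore equals $\br{\sum_i(p,r_i)\cV_i}_S$. The part containing $\cR'$ is negligible, and Step 1 applies to the part containing $Y$.
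\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\step{Step 1: the localisation map.} Let $S$ and $\cV$ be invariant actions of infinite range and order $0$. Apply Lemma \ref{lem:taylor} to $\cV$, keep the local part, and apply Lemma \ref{lem:contract} to the flat part. Repeat this with the resulting action. After $J$ rounds, the action that is left has order $J$ and can be discarded. The values of $M'$ and $k'$ are chosen backwards, starting from range $k_*$ after the last round. This determines $\mathcal A$ and gives coefficients $\Loc_S\cV$ with
\[
\br\cV_S\approx\br{\iota\Loc_S\cV}_S .
\]
The map $\Loc_S$ is linear in $\cV$, polynomial in $S$, and preserves the order. If $\cV$ has order $j$ and $S-S'$ has order $j'$, then $(\Loc_S-\Loc_{S'})\cV$ has order $j+j'+1$.

For $Q^\flat$ we begin with one more application of Lemma \ref{lem:contract}. This gives coefficients $\Loc_S^\flat Q^\flat$ of order $1$, with the same dependence on $S$. We let $M$ be the largest of $k_*$ and the values of $M'$ used.

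\step{Step 2: the action of the corrected equation.} The Cameron--Martin formula gives, as power series in $p$,
\[
S^c=S^0+\log\E\exp\Big(P,\sum_\alpha c_\alpha(u)\,{:}\mathfrak m_\alpha{:}\big|_{\xi\to\xi+\sigma P}\Big)=S^0+\iota c+\mathcal N(c).
\]
Here $\mathcal N(c)$ is a finite sum of connected Wick contractions of $q\ge2$ monomials, each containing a noise factor. Suppose they contain $i$ noise factors in total. At least $q-1$ pairs are contracted, so the degree $n$ in $p$ satisfies $n\le i-q+2$. If the coefficients have orders $j_1,\dots,j_q$, the term has size
\[
\sigma^{q}\eps^{i-q+\sum j_a}\,\sigma^{n-q}\le\Lambda_n\eps^{\sum j_a}.
\]
Thus $\mathcal N$ is a polynomial without constant or linear part, and orders add in each of its terms. These terms are invariant vertices of infinite range.

\step{Step 3: interpolation.} For a path $(c_s)_{0\le s\le1}$ starting from $0$, put $S_s=S^{c_s}+(1-s)(Q^\flat+Q')$. By Step 1,
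\[
\frac d{ds}Z(S_s)\approx\br{\iota(\dot c_s-\mathcal B_s(c))}_{S_s},\qquad
\mathcal B_s(c)=\Loc^\flat_{S_s}Q^\flat+\Loc_{S_s}\big(Q'-D\mathcal N(c_s)\dot c_s\big).
\]
Consider the map $c\mapsto\int_0^\cdot\mathcal B_s(c)\,ds$ on paths that are polynomial in $s$ and have order $1$. It preserves this class. If two such paths differ at order $j\ge1$, their images differ at order $j+1$, by Steps 1 and 2. Starting from $c=0$ and iterating $J$ times, we obtain a path for which $\dot c_s-\mathcal B_s(c)$ has order $J$. Hence $Z(S_0)\approx Z(S_1)$, and the endpoint of the path is the required family. Its construction does not involve $\rho_0$, $f$ or $\Psi$.
\end{proof}

\subsection{Coarse-graining of the lattice dynamics}\label{ss:cg}

We now use the lattice operators $\sG$, $\Theta$ and $\sT=\Delta_\ell\sG$ of Appendix \ref{app:heat}. Let $\mathsf M_iv(x)=\int_0^1v(x-s\mathbf e_i/\ell)\,ds$, so that $\partial_i\mathsf M_i$ is the backward difference quotient. Let $\mathsf B$ act on the $i$-th component of a vector field as $\sum_{j<J}(1-\mathsf M_i)^j$. On smooth fields, $\dv_\ell\mathsf B=\nabla\cdot{}+O(\ell^{-J})$.

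For a smooth field $u$, we define the lattice field $w=w[u]$ by
\begin{equation}\label{w}
w=\sG\dv_\ell\mathsf j,\qquad \mathsf j=\nabla_\ell\big(W(u+w)-\overline W(u)\big)+\sigma\xi+\mathsf j_0,\qquad\mathsf j_0=(\nabla_\ell-\mathsf B\nabla)\Phi(u).
\end{equation}
Note that $\mathsf j_0=O(\ell^{-1})$. By \eqref{contraction}, this is a contractive fixed point problem in a weighted $L^2$ space. It has a unique solution of polynomial growth, even if $u$ and its derivatives only have polynomial growth. The solution is causal and has zero spatial mean. For fixed $\ell$ the kernel of $\sT$ is bounded, so $w$ is a smooth function of $u$ and of $\sG\dv_\ell\xi$.

Let $\theta_{\ell,i}$ be obtained by applying $\mathsf M_i$ to the smooth extension of the kernel of $\Theta$ given in Appendix \ref{app:heat}. We define a continuum vector field by
\[
F[u]_i=\theta_{\ell,i}*\mathsf j_i,
\]
where the convolution is taken over the lattice. Then $\nabla\cdot F=\dv_\ell\Theta\mathsf j$ on the lattice. By \eqref{G}, the field $\tilde\phi=u+w[u]$ satisfies
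\begin{equation}\label{closure}
\partial_t\tilde\phi-\Delta_\ell V'(\tilde\phi)-\sigma\dv_\ell\xi=\partial_tu-\dv_\ell\mathsf B\nabla\Phi(u)-\nabla\cdot F[u].
\end{equation}

The linearisation of \eqref{w} involves
\[
b=W'(u+w),\qquad\bar b=\overline W{}'(u),\qquad\sA=(1-\sT b)^{-1}.
\]
We write $L^q_k$ for the $L^q$ space with weight $\br{\cdot-z}^{-k}$. All estimates are uniform in the centre $z$, and in $u$ from a bounded subset of $C_b^{d+4}$. The next lemma is proved in Subsection \ref{ss:lin}.

\begin{lemma}\label{lem:lin}
There is $\gamma_1(d,V)>0$ such that the following hold for every deterministic, bounded, rapidly decaying function $a$.
\begin{enumerate}
\item[(i)] For every $k\in\R$, the norms of $\sA$ and of its adjoint from $L^\infty_k$ to $L^\infty_{k+1}$ are $\prec1$.
\item[(ii)] $(a,W(u+w)-\overline W(u))\prec\ell^{-1/2}$.
\item[(iii)] $(a,(b-\bar b)\sA v)\prec\ell^{-\gamma_1}\|v\|_{C^{d+4}}$ for deterministic $v$.
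\end{enumerate}
\end{lemma}

The notion of regularity used below, and the Malliavin derivative $\sD$, are recalled in Appendix \ref{app:gauss}.

\begin{proposition}\label{prop:cg}
There is $\gamma(d,V)>0$ such that $F$ is a flux, and $F[u](z)$ and all its derivatives in $z$ and $u$ are $(\sigma,\sigma)$-regular at $z$. If $\theta$ has order $M$, then $S^F=S^0+Q^\flat+Q'$ up to a negligible action, with $Q^\flat$ and $Q'$ as in Proposition \ref{prop:key}.
\end{proposition}

\begin{proof}
\step{Step 1: derivatives.} Differentiate \eqref{w}. The derivative of $u+w$ in a noise direction $e$ is $\sigma\sA\sG\dv_\ell e$. Its derivative in a direction $v$ of $u$ is $\sA(v-\sT\bar bv+\sG\dv_\ell D\mathsf j_0v)$. A higher derivative is obtained by applying $\sA\sT$ to products of lower derivatives with bounded coefficients $W^{(j)}(u+w)$, and adding $\sA$ applied to a deterministic source.

On weighted $L^1$ and $L^\infty$ spaces, $\sG\dv_\ell$ is bounded and $\sT$ has norm $O(\log\ell)$. By Lemma \ref{lem:lin}(i) and duality, $\sA$ has norm $\prec1$ on both scales of spaces. Hence a mixed derivative containing $j$ noise directions is $\prec\sigma^j$ in weighted $L^\infty$. If one direction is $\delta_y$, it is $\prec\sigma^j\br{y-z}^{-k}$ in a weighted $L^1$ space, for any given $k$. Testing against a rapidly decaying function gives the asserted regularity. The same holds for such averages of $w$.

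By \eqref{cumulant}, the part of $S^F$ of degree $n\ge2$ has infinite range and size $\sigma^{2n-2}$. For $n\ge3$ it therefore has order $1$.

We shall use the following consequence of the Landau--Kolmogorov inequality. Suppose a functional is $\prec A\ell^{-c}$ uniformly on bounded sets, and all its derivatives are $\prec A$ with infinite range. Then all its derivatives are $\prec A\ell^{-c}$ with infinite range. For bounded directions, interpolate on the sets $\{u+\sum s_iv_i\}$. For growing directions and distant legs, split at distance $N^\kappa$.

\step{Step 2: the mean.} Lemma \ref{lem:lin}(ii) gives $\E F[u]\prec\ell^{-1/2}\le\eps^2$. By interpolation, the part of degree $1$ has order $1$. Moreover, $F-\E F$ and its derivatives in deterministic directions are $\prec\sigma$. Expanding the directions in the functions $e_i$ turns this into a bound on the norms of the derivatives. Thus $F$ is a flux.

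\step{Step 3: a Boltzmann--Gibbs estimate.} Let $\mathsf r=W(u+w)-\overline W(u)-\bar bw$. Then
\[
\sD(a,\mathsf r)=-\sigma\nabla_\ell\sG^*\zeta,\qquad\zeta=\sA^*\big((b-\bar b)a\big),
\]
and $\zeta$ is bounded in every $L^2_k$ by \eqref{contraction}. For $R<1$, split $\sG=\sG_R+(\sG-\sG_R)$. The first part contributes $O(\sigma R)$ in $L^2$. The second has a smooth, rapidly decaying kernel with norms $O(R^{-C})$, so it contributes $\prec\sigma R^{-C}\ell^{-\gamma_1}$ by Lemma \ref{lem:lin}(iii). We optimise in $R$ and use the Gaussian Poincar\'e inequality. This gives $\operatorname{Var}(a,\mathsf r)\prec\sigma^2\eps^2$ for some $\gamma\in(0,\frac14]$, which we now fix.

\step{Step 4: the covariance.} Up to a deterministic term,
\[
F=\sigma\theta_\ell*\xi+\theta_\ell*\nabla_\ell(\bar bw)+\theta_\ell*\nabla_\ell\mathsf r.
\]
Covariances involving the third term have order $1$, by Step 3 and interpolation.

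In the second term, write $w=(\partial_t-\Delta_\ell)^{2M}\sG^{(2M)}\dv_\ell\mathsf j$ and move this operator onto the product of $\bar b$ with the convolution kernel. Replacing $\Delta_\ell$ by $\Delta$ on this smooth product changes the covariances by a vertex of size $\sigma^2\ell^{-1}$. By the Leibniz rule, each resulting term has at least $M$ derivatives on $\bar b=\Phi'(u)-1$ or on the convolution kernel. The corresponding covariances are $M$-flat of order $0$.

The covariance of the first term is $\sigma^2\theta_\infty*\check\theta_\infty$, up to a vertex of size $\sigma^2\ell^{-1}$. The Schwartz function $\theta_\infty*\check\theta_\infty-\theta*\check\theta$ has vanishing moments of order less than $M$. It is thus a sum of $M$-th derivatives of Schwartz functions, and the difference from $S^0$ is $M$-flat.

\step{Step 5: invariance.} All these kernels commute with time shifts and lattice shifts. Conjugating one of them by a shift $x\in\R^d$ gives a function of $x$ with period $1/\ell$, whose derivatives all obey \eqref{kernel}. It differs from its average over $x$ by $O(\ell^{-n})$ for every $n$. Averaging makes the kernels invariant and preserves their other properties.
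\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{ss:p2}

\step{Step 1: the coefficients.} Let $c$ be given by Propositions \ref{prop:key} and \ref{prop:cg}. Then $F^c$ is a flux, and Lemma \ref{lem:series} yields
\begin{equation}\label{match}
\E\Psi(u^F)\approx Z(S^F)\approx Z(S^c)\approx\E\Psi(u^{F^c}).
\end{equation}
Expand the Wick products into ordinary products, enlarging $\mathcal A$ if necessary. Returning to macroscopic units multiplies the flux by $L$. The coefficients are then $\prec L\eps^2$ for monomials without noise factors, and $\prec L\sigma\eps=\sqrt2N^{-d/2}L^{1+d/2}\eps$ for the others. This proves Theorem \ref{main1}(a).

\step{Step 2: the lattice system.} Put $v=u^F-\ub\prec\eps L^C$. The derivatives of $w$ at $\ub$ are $\prec1$. Hence its Taylor polynomial of degree $J$, evaluated at $v$, solves \eqref{w} for $u^F$ up to an error $\prec\eps^{J/2}$. By the contraction property, $F[u^F]$ agrees with its own Taylor polynomial up to the same error. It follows from \eqref{series} and \eqref{closure} that $\tilde\phi=u^F+w[u^F]$ solves the lattice equation with a residual $\varrho\prec\eps^{J/2}$, uniformly in time.

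Drive $\phi$ and $\tilde\phi$ by the same noise, and write $\phi-\tilde\phi=D+\bar D$, where $\bar D$ is the spatial mean. Riemann sums of smooth periodic functions converge faster than any power, so $\bar D\prec N^{-\infty}$. Uniform convexity gives, in the lattice $H^{-1}$ norm,
\[
\frac d{dt}\|D\|_{-1}^2\le-c\|D\|_{L^2}^2+C\|\bar D\|_{L^2}^2+CL\|D\|_{-1}\|\varrho\|_{L^2},\qquad\|D\|_{-1}\le CL\|D\|_{L^2}.
\]
Both fields have bounded moments as $t\to-\infty$. Integrating from $-\infty$ shows that $\br{\phi-\tilde\phi,g}_N\prec L^C\eps^{J/2}$. By \eqref{G}, arbitrarily many derivatives can be moved from $w$ to $g$, so $\br{w,g}_N\prec N^{-\infty}$. Therefore
\begin{equation}\label{app1}
\br{\phi,g}_N-\br{u^F,g}\prec L^C\eps^{J/2}.
\end{equation}

\step{Step 3: the corrected equation.} Let $t_N=L^2(\log N)^2$, and let $\hat F$ be $F^c$ with the time cutoff of Definition C-DK. Fix a non-integer $r$ larger than the parabolic order of every derivative occurring in $\mathcal A$. Let $\Omega_N$ be the event that $\theta*\xi$ and $\theta*(\mathbf 1_{\{t>-t_N\}}\xi)$ are bounded by $N^\kappa$ in $C^r$ for $-t_N\le t\le NL^2$. Its complement has probability $O(N^{-\infty})$. For small $\kappa$ and large $N$, on $\Omega_N$, the map $\hat F$ and its first $J+1$ derivatives are bounded by $\eps$ near $\ub$.

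By \eqref{schauder}, the map
\[
v\mapsto\cL^{-1}\nabla\cdot\Big(\nabla\big(\Phi(\ub+v)-\Phi(\ub)-\Phi'(\ub)v\big)+\hat F[\ub+v]\Big)
\]
is a contraction on a ball of radius $\eps L^C$ in $C^{r+1}$. Its fixed point is $\rho_h-\ub$. The truncated series for $\hat F$ solves the fixed point equation up to $L^C\eps^{J/2}$. For $t\ge0$ this series differs from that of $F^c$ by $\prec N^{-\infty}$, because of the exponential weight in \eqref{schauder}. Hence
\begin{equation}\label{app2}
\mathbf 1_{\Omega_N}\big(\br{\rho_h,g}-\br{u^{F^c},g}\big)\prec L^C\eps^{J/2}.
\end{equation}
For large $J$, the theorem follows from \eqref{match}, \eqref{app1} and \eqref{app2}.\qed

\subsection{Proof of Theorem \ref{main1}}\label{ss:p1}

It remains to prove (b). If $g$ depends only on $t$, both observables equal $\rho_0\int g\,dt$ up to a deterministic error $O(N^{-\infty})$. We may therefore assume that the $g_i$ have zero spatial mean and are linearly independent. By \eqref{app1} and \eqref{app2}, it is enough to compare
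\[
Y=N^{d/2}\br{u^F,\mathbf g}\qquad\text{and}\qquad Y'=N^{d/2}\br{u^{F^c},\mathbf g}.
\]

\step{Step 1: cumulants.} Both fluxes are $(\sigma,\eps)$-regular, together with their derivatives. For $F^c$ this holds because a monomial with $i\ge1$ noise factors has a coefficient $\prec\sigma\eps^i$. Suppose that $j$ Malliavin derivatives fall on $q$ of the $i$ flux factors in a term of $u_i$. By \eqref{schauder}, the result is bounded by
\[
\sigma^q\eps^{j-q}\eps^{i-q}L^{Ci}\lesssim\sigma\eps^{j-1}\eps^{i-1}L^{Ci}.
\]
Thus $\br{u_i,g}$ is $(\sigma\eps^{i-1}L^{Ci},\eps)$-regular on the scale $L^2$. It follows that $Y$ and $Y'$ are $(L^C,\eps)$-regular on that scale. By \eqref{cumulant}, their cumulants of order $n\ge3$ are $\prec\eps^{n-2}L^{Cn}\le\eps^{(n-2)/2}$.

The term $\sigma\theta*\xi$ in $u_1$ contributes a Gaussian vector of bounded variance to $Y'$. The remaining terms have fluctuations $\prec\eps L^C$. So $Y'$ has bounded variance, and by \eqref{match} so does $Y$. Hence all centred moments of $Y$ and $Y'$ are bounded.

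\step{Step 2: low frequencies.} Let $\kappa>0$ be small. Fix a unit vector, and let $\varphi(\tau)$ be the characteristic function of the corresponding component of $Y$. Put $\mathcal K(\tau)=\sum_{j\le n}\cum_j\,(\mathrm i\tau)^j/j!$. By \eqref{char},
\[
\varphi'(\tau)-\mathcal K'(\tau)\varphi(\tau)\prec|\tau|^n\eps^{(n-1)/2}.
\]
For $0\le\tau'\le\tau\le N^\kappa$, Step 1 gives $\operatorname{Re}(\mathcal K(\tau)-\mathcal K(\tau'))\le C$. Solving the differential equation, we find $|\varphi-e^{\mathcal K}|\le CN^{-m-1}$ on this range, for some $n$ depending only on $m$ and $\gamma$. The same holds for $Y'$. By \eqref{match}, the cumulants of $Y$ and $Y'$ of order at most $n$ differ by $\prec N^{nd/2}\eps^{J/2}$. We choose $J$ large in terms of $n$ and $m$, and obtain
\begin{equation}\label{low}
|\E e^{\mathrm i\tau\cdot Y}-\E e^{\mathrm i\tau\cdot Y'}|\le CN^{-m-1}\qquad\text{for }\tau\in\R^I,\ |\tau|\le N^\kappa.
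\end{equation}

\step{Step 3: high frequencies.} In macroscopic variables, the functionals $E\mapsto\br{\cL^{-1}\nabla\cdot E,g_i}$ on vector fields $E\in C_c^\infty$ are linearly independent. Indeed, suppose a combination vanishes. The solution of the adjoint equation whose source is that combination of the $g_i$ then has zero gradient. So the source depends only on $t$, and must vanish. We can thus choose $E_1,\dots,E_I$ with $\sqrt2\br{\cL^{-1}\nabla\cdot E_j,g_i}=\delta_{ij}$.

In cell units, let $e_j(t,x)=L^{-1-d/2}E_j(t/L^2,x/L)$; its $L^2$ norm is bounded. The derivative of either flux in the noise direction $e_j$ is $\sigma e_j$, up to an error $\prec\sigma\eps$. For $F^c$ this follows from the vanishing moments of $\theta$. For $F$ it follows from those of $\theta_\infty$, together with $\sG\dv_\ell e_j=O(L^{-\infty})$. By Step 1,
\[
\sD Y_i(e_j)-\delta_{ij}\prec\eps^{1/2},
\]
and all higher derivatives in these directions are $\prec1$. Insert a smooth cutoff that keeps the matrix $(\sD Y_i(e_j))$ close to the identity. This changes expectations by $O(N^{-\infty})$. Each Gaussian integration by parts along the $e_j$ now gains a factor $|\tau|^{-1}$. Hence, for every $\kappa>0$,
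\begin{equation}\label{high}
\sup_{|\tau|\ge N^\kappa}\big(|\E e^{\mathrm i\tau\cdot Y}|+|\E e^{\mathrm i\tau\cdot Y'}|\big)=O(N^{-\infty}).
\end{equation}

\step{Step 4: conclusion.} Let $\psi$ be bounded and Lipschitz. Cut it off at distance $N^\kappa$ from $\E Y$, and mollify it at scale $N^{-m}$. By Step 1, this changes both expectations by $O(N^{-m})$. The Fourier transform of the new function is bounded by $CN^{\kappa I}$, and its $L^1$ norm is at most polynomial in $N$. By \eqref{low} and \eqref{high}, the two expectations differ by at most $CN^{2\kappa I-m-1}$. We take $\kappa\le1/(2I)$, which does not affect the choice of $J$.\qed

\subsection{Estimates for the linearised lattice dynamics}\label{ss:lin}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
\step{Step 1: a process with product marginals.} Define
\[
\mathsf v_\rho(s)=\frac{\Phi'(\rho)}{\pi_\rho(s)}\int_s^\infty(s'-\rho)\,\pi_\rho(ds'),
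\]
so that $\partial_\rho\pi_\rho+\partial_s(\mathsf v_\rho\pi_\rho)=0$ and $\int\mathsf v_\rho\,d\pi_\rho=1$. The two-sided bound on $V''$ implies that $\mathsf v_\rho$ is bounded and Lipschitz. Let $u$ be a lattice field with $u$ and $\partial_tu$ bounded and continuous, and consider
\begin{equation}\label{gibbs}
\partial_t\psi=\Delta_\ell\big(V'(\psi)-\Phi(u)\big)+\mathsf v_u(\psi)\,\partial_tu+\sigma\dv_\ell\xi.
\end{equation}
At a fixed time, the first and last terms generate a diffusion that is reversible for the local Gibbs measure $\bigotimes_x\pi_{u(t,x)}$. The middle term transports this measure in time. Hence \eqref{gibbs} has a solution for all $t\in\R$ with exactly these marginals. Time reversal keeps the reversible part and changes the sign of the transport. So $\psi(-t)$ is the process associated with $u(-t)$.

Applying $\sG$ to the equation for $\psi-u$ gives
\begin{equation}\label{psi}
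\begin{aligned}
\psi-u&=\sT\big(W(\psi)-\overline W(u)\big)+\sigma\sG\dv_\ell\xi+\mathsf e,\\
\mathsf e&=\Theta(\psi-u)+\sG\big((\mathsf v_u(\psi)-1)\partial_tu\big).
\end{aligned}
\end{equation}
At each time, the fields $\psi-u$, $\mathsf v_u(\psi)-1$ and $W(\psi)-\overline W(u)$ are centred and independent over sites, with bounded moments. The sum of the squared transition probabilities of $e^{t\Delta_\ell}$ is $O((\ell^2t)^{-1/2}+\ell^{-1})$. The Marcinkiewicz--Zygmund inequality therefore gives $\mathsf e\prec\ell^{-1/2}$. Let $\phi^\circ[u]=u+w$, where $w$ solves \eqref{w} without $\mathsf j_0$. By \eqref{contraction}, for $k>d+1$,
\begin{equation}\label{lln}
\|\phi^\circ[u]-\psi\|_{L^2_k}\prec\ell^{-1/2},\qquad\big(a,W(\phi^\circ[u])-\overline W(u)\big)\prec\ell^{-1/2}.
\end{equation}

\step{Step 2: homogenisation.} Put $\tilde b=W'(\psi)$ and $\tilde\sA=(1-\sT\tilde b)^{-1}$. We claim that
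\begin{equation}\label{hom}
(a,\tilde b\tilde\sA v-\bar b\bar\sA v)\prec\ell^{-\gamma_1}\qquad\text{if }\|v\|_{C^{d+4}}\le1.
\end{equation}
Let $\bar v=\bar\sA v$, $s=\ell^{-1/4}$ and $\hat v=(\phi^\circ[u+s\bar v]-\phi^\circ[u])/s$. By \eqref{contraction}, $\hat v$ is bounded in $L^2_k$. The corresponding difference quotient of $W(\phi^\circ[u])-\overline W(u)$ equals $\tilde b\hat v-\bar b\bar v+\varrho$, where
\[
|\varrho|\lesssim s+|\hat v|\min\big\{1,\ s|\hat v|+|\phi^\circ[u]-\psi|\big\}.
\]
Fix $q<2$ for which \eqref{contraction} holds. H\"older's inequality and \eqref{lln} give $\varrho\prec\ell^{-\gamma_1}$ in a weighted $L^q$ space, for some $\gamma_1\le\frac14$. The equation for $\hat v$ reads $\hat v=v+\sT(\tilde b\hat v+\varrho)$. So $\hat v-\tilde\sA v=\tilde\sA\sT\varrho$ obeys the same bound as $\varrho$. Finally, \eqref{lln} for $u$ and for $u+s\bar v$ gives $(a,\tilde b\hat v-\bar b\bar v+\varrho)\prec\ell^{-1/4}$. This proves \eqref{hom}.

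\step{Step 3: iteration over scales.} For $R\le1$, let $\sT_R=\Delta_\ell\sG_R$, and define $\tilde\sA_R$ and $\bar\sA_R$ accordingly. A parabolic rescaling turns these into the operators above, with $\ell$ replaced by $R\ell$ and with the same process $\psi$. So \eqref{hom} holds at scale $R$, with error $(R\ell)^{-\gamma_1}$.

Fix $k\ge d+2$ and a small $\tau>0$. Put $\br y_R=1+|t|/R^2+|x|/R$, $\partial_R=(R^2\partial_t,R\nabla_\ell)$, and
\[
\|v\|_R=\max_{|\beta|\le d+4}\sup_y\br y_R^{-k}|\partial_R^\beta v(y)|,\qquad \mathsf n_R=\sup_{\|v\|_R\le1}|\tilde\sA_Rv(0)|.
\]
The resolvent identity reads
\begin{equation}\label{resolvent}
\tilde\sA_Rv=\tilde\sA_{\tau R}(v+\mathsf K_Rv),\qquad\mathsf K_R=(\sT_R-\sT_{\tau R})\,\tilde b\,\tilde\sA_R.
\end{equation}
In units of $R$, the kernel of $\partial_{\tau R}^\beta(\sT_R-\sT_{\tau R})$ is bounded by $\tau^{-d-2}$ times a rapidly decaying function. The $L^2$ bound \eqref{contraction} thus gives
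\begin{equation}\label{crude}
|\partial^\beta_{\tau R}\mathsf K_Rv(y)|\le C\tau^{-d-2}\br y_R^k\,\sup\br{\cdot}_R^{-k}|v|.
\end{equation}

We claim that $\|\mathsf K_Rv\|_{\tau R}\le C\|v\|_R$ for all $v$, with $C$ independent of $\tau$, outside an event of probability $O(N^{-\infty})$, provided $R\ell\ge N^\kappa$. If $\br y_R\ge2$, then $\br y_R\le2\tau\br y_{\tau R}$, and \eqref{crude} is enough.

If $\br y_R\le2$, we replace $\tilde b\tilde\sA_R$ by $\bar b\bar\sA_R$. For fixed $\tau$, consider the kernels centred at such $y$ and the fields with $\|v\|_R\le1$. By the Arzel\`a--Ascoli theorem, both families have finite nets of any prescribed accuracy in the relevant weighted $L^2$ spaces, with cardinality independent of $N$. Applying \eqref{hom} to these nets, we see that the replacement costs at most $\|v\|_R$, outside an event of probability $O(N^{-\infty})$. After the replacement we are left with
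\[
\partial_{\tau R}^\beta(\sG_R-\sG_{\tau R})\,\Delta_\ell(\bar b\bar\sA_Rv).
\]
The kernel of $\partial_{\tau R}^\beta(\sG_R-\sG_{\tau R})$ has weighted $L^1$ norm $O(R^2)$, uniformly in $\tau$. By Appendix \ref{app:heat}, $|\Delta_\ell(\bar b\bar\sA_Rv)|\le CR^{-2}\br\cdot_R^k\|v\|_R$. This proves the claim.

By \eqref{resolvent}, it follows that $\mathsf n_R\le C_0\mathsf n_{\tau R}$ with $C_0$ independent of $\tau$. Let $R_0$ be the first scale $\tau^j$ below $N^\kappa/\ell$. The deterministic bound following \eqref{contraction} gives $|\tilde\sA_{R_0}v(0)|\lesssim N^{C\kappa}\sup\br\cdot_{R_0}^{-k}|v|$. Hence, for all $R=\tau^j\ge R_0$,
\[
\mathsf n_R\lesssim N^{C\kappa}C_0^{\log\ell/\log(1/\tau)}.
\]
For a general field $v$, we sum \eqref{resolvent} over these scales and use \eqref{crude}:
\[
|\tilde\sA v(0)|\le|\tilde\sA_{R_0}v(0)|+C\tau^{-d-2}\sum_R\mathsf n_{\tau R}\,\sup\br\cdot^{-k}|v|.
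\]
On the exceptional event we use the deterministic bound $\ell^C$. As $\kappa$ and $\tau$ are arbitrary, we obtain $|\tilde\sA v(z)|\le C_z\sup\br{\cdot-z}^{-k}|v|$ with a random constant $C_z\prec1$, for every $z$ and $k$.

The function $\tilde\sA v-v$ is Lipschitz in time with constant $\ell^C$. A union bound therefore makes the estimate uniform over unit cubes. This gives (i) for $\tilde\sA$. Its adjoint is $1+\tilde b(1-\sT^*\tilde b)^{-1}\sT^*$, and $\sT^*$ is the time reversal of $\sT$. By the reversal property in Step 1, (i) holds for the adjoint too.

\step{Step 4: conclusion.} By \eqref{w} and \eqref{psi}, the difference $D=u+w-\psi$ solves
\[
D=\tilde\sA\Big(\sG\dv_\ell\mathsf j_0-\mathsf e+\sT\big(W(\psi+D)-W(\psi)-\tilde bD\big)\Big).
\]
The source is $\prec\ell^{-1/2}$ in local supremum norms, again by a union bound. Starting from $0$, the Picard iterates are $\prec\ell^{-1/2}$, and the $i$-th iterate has a residual $\prec\ell^{-i/2}$. The contraction property transfers this residual to $D$ with a fixed loss $\ell^C$. Taking $i$ large gives $D\prec\ell^{-1/2}$ in local supremum norms. This proves (ii), and also $b-\tilde b\prec\ell^{-1/2}$.

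Assertion (i) now follows from
\[
\sA=\sum_{j<i}\big(\tilde\sA\sT(b-\tilde b)\big)^j\tilde\sA+\big(\tilde\sA\sT(b-\tilde b)\big)^i\sA
\]
with $i$ large. The same identity shows that \eqref{hom} holds with $b\sA$ in place of $\tilde b\tilde\sA$. Finally,
\[
(a,(b-\bar b)\sA v)=\big(a-\sT^*(\bar ba),\ b\sA v-\bar b\bar\sA v\big),
\]
which gives (iii).
\end{proof}

\appendix
\section{Standard estimates}\label{app}

\subsection{A truncated heat kernel}\label{app:heat}
For $\operatorname{Re}s\ge0$ and a small $\kappa_0>0$, define
\[
1-\hat\vartheta(s)=\exp\big(-\kappa_0s^{-1/2}e^{-\sqrt s}\big).
\]
The real part of $s^{-1/2}e^{-\sqrt s}$ is bounded below, and exceeds $c|s|^{-1/2}$ near $0$. Hence $1-\hat\vartheta$ vanishes to infinite order at $0$, and $\lambda\sup|1-\hat\vartheta|<1$ if $\kappa_0$ is small. Moreover, $\hat\vartheta$ and its derivatives decay rapidly. By the Paley--Wiener theorem, $\hat\vartheta$ is the Laplace transform of a real Schwartz function $\vartheta$ supported in $[0,\infty)$. The function $\chi(t)=\mathbf 1_{\{t\ge0\}}\int_t^\infty\vartheta$ satisfies $\chi(0)=1$, and all its moments vanish.

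Let $\sG_R$ and $\Theta$ be the space-time convolutions with $\chi(t/R^2)e^{t\Delta}$ and $\vartheta(t)e^{t\Delta}$. Put $\sG=\sG_1$ and $\sT=\Delta\sG$. We use the same symbols on the lattice, with $\Delta_\ell$ in place of $\Delta$. Then
\begin{equation}\label{G}
(\partial_t-\Delta)\sG=1-\Theta,\qquad\sG=(\partial_t-\Delta)^n\sG^{(n)}\quad(n\ge1).
\end{equation}
Here $\sG^{(n)}$ is defined with the $n$-fold primitive of $\chi$, which decays rapidly. By the usual heat kernel bounds, the kernel of $\nabla\sG_R$ has weighted $L^1$ norm $O(R)$. On the lattice, the kernel of $\sT$ has weighted $L^1$ norm $O(\log\ell)$.

In the continuum, the kernel $\theta_\infty$ of $\Theta$ has Fourier transform $\hat\vartheta(\mathrm i\omega+|k|^2)$. It is a Schwartz function with integral $1$, and all its other moments vanish. On the lattice, let $|k|_\ell^2$ be the symbol of $-\Delta_\ell$. Choose a smooth even function $\varpi$, supported in $(-\frac32\pi,\frac32\pi)^d$, whose $2\pi$-periodisation is $1$. The function with Fourier transform $\varpi(k/\ell)\hat\vartheta(\mathrm i\omega+|k|^2_\ell)$ is a causal extension of the lattice kernel. It differs from $\theta_\infty$ by $O(\ell^{-1})$ in every Schwartz seminorm.

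For $q=2$, and on the lattice for all $q$ close to $2$, we have
\begin{equation}\label{contraction}
\lambda\|\sT\|_{L^q_k\to L^q_k}\le\lambda'<1\qquad\text{in an equivalent norm, for every }k\in\R,
\end{equation}
uniformly in $\ell$ and $L$. For $q=2$ and $k=0$, this holds because the symbol of $\sT$ is bounded by $|1-\hat\vartheta|$. Next, $\sT=(1-\Theta)\Delta(\partial_t-\Delta)^{-1}$ is bounded on $L^q$ for $1<q<\infty$. Indeed, generators of symmetric Markov semigroups have maximal $L^q$ regularity \cite{Lam}, and applying this to the disjoint union of all the lattices gives a uniform constant. The Riesz--Thorin theorem then covers $q$ near $2$. Finally, conjugation by the weight $\br{\kappa z}^k$ changes $\sT$ by a kernel of $L^1$ norm $O(\kappa)$.

Consequently, if $|b|\le\lambda$, the operator $(1-\sT b)^{-1}$ is causal and bounded on $L^q_k$. On the lattice it is bounded on $L^\infty_k$ by $\ell^C$, because the kernel of $\sT$ is bounded by $\ell^C$ times a rapidly decaying function.

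For smooth $\bar b$ with $|\bar b|\le\lambda$, we write $\bar\sA=(1-\sT\bar b)^{-1}$. Since $\sT$ commutes with derivatives and with difference quotients, $\bar\sA$ is bounded on weighted Sobolev spaces. By Sobolev embedding, it maps weighted $C^{r+d+2}$ to weighted $C^r$. Thus $\bar\sA$, with $\bar b=\overline W{}'(u)$, is a causal kernel of size $1$ and infinite range.

\subsection{The linearised hydrodynamic equation}
Let $\cL v=\partial_tv-\Delta(\Phi'(\ub)v)$, and let $v=\cL^{-1}\nabla\cdot E$ be the causal solution with zero spatial mean. Write $\|\cdot\|_{C^r(t)}$ for the parabolic H\"older norm on the time interval $[t-1,t]$. For non-integer $r>1$,
\begin{equation}\label{schauder}
\|v\|_{C^{r+1}(t)}\le C_rL^C\sup_{t'\le t}e^{-c(t-t')/L^2}\|E\|_{C^r(t')}.
\end{equation}
To see this, test the equation with $(-\Delta)^{-1}v$, which gives $\frac d{dt}\|v\|_{-1}^2+c\|v\|_{L^2}^2\le C\|E\|_{L^2}^2$. The Poincar\'e inequality then bounds the space-time $L^2$ norm of $v$ on $[t-2,t]$. Interior Schauder estimates \cite{LSU} on unit cylinders give \eqref{schauder}. In particular, the power of $L$ does not depend on $r$.

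\subsection{Gaussian calculus}\label{app:gauss}
Let $\sD$ be the Malliavin derivative with respect to $\xi$. A smooth random variable $X$ is \emph{$(a,b)$-regular at $z$ on the scale $R\ge1$} if, for all $j\ge1$ and $k\ge0$,
\[
\sup\ \br{(y-z)/R}^{k}\,|\sD^jX(e_1,\dots,e_{j-1},\delta_y)|\prec ab^{j-1}.
\]
The supremum is over all $y$ and all $e_i$ with $|e_i|\le\br{(\cdot-z)/R}^k$. The scale is $1$ unless stated otherwise. The Gaussian Poincar\'e inequality gives $X-\E X\prec aR^C$.

Let $(P_s)$ be the Ornstein--Uhlenbeck semigroup, and set $\Gamma(X,X')=\int_0^\infty e^{-s}(P_s\sD X,\sD X')\,ds$. Then $\operatorname{Cov}(X,X')=\E\Gamma(X,X')$. We use two known consequences of this identity \cite{NP,NN}. First, the joint cumulant of $X_1,\dots,X_n$ is the sum of $\E\Gamma(\cdots\Gamma(X_1,X_{i_2}),\dots,X_{i_n})$ over the orderings $(i_2,\dots,i_n)$ of $\{2,\dots,n\}$. Second, with $\Gamma_0=X$ and $\Gamma_{j+1}=\Gamma(\Gamma_j,X)$,
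\begin{equation}\label{char}
\E[Xe^{\mathrm i\tau X}]=\sum_{j<n}\frac{(\mathrm i\tau)^j}{j!}\cum_{j+1}(X)\,\E e^{\mathrm i\tau X}+(\mathrm i\tau)^n\E[\Gamma_ne^{\mathrm i\tau X}].
\end{equation}

Suppose that $X$ is $(a,b)$-regular at $z$ and $X'$ is $(a',b)$-regular at $z'$. For any $k$, put $a''=aa'R^{d+1}\br{(z-z')/R}^{-k}$. Then $\Gamma(X,X')\prec a''$, and $\Gamma(X,X')$ is $(a''b,b)$-regular at $z$. Indeed, $P_s$ is an average and does not increase the norms involved. In each term of the Leibniz formula, the factor that does not contain $\delta_y$ serves as a bounded direction for the other factor. By induction, if $X_1,\dots,X_n$ are $(a,b)$-regular at $z_1,\dots,z_n$ and $n\ge2$, then for every $k$
\begin{equation}\label{cumulant}
\cum(X_1,\dots,X_n)\prec a^nb^{n-2}R^{Cn}\big(\max_i\br{(z_i-z_1)/R}\big)^{-k}.
\end{equation}
In the same way, $\Gamma_{n-1}\prec a^nb^{n-2}R^{Cn}$.

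\end{document}
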